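\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,nicefrac,enumitem,tikz-cd}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*),leftmargin=*}

\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\fQ}{{\mathrm{f}\bfQ}}
\newcommand{\half}{{\nicefrac{1}{2}}}
\newcommand{\oH}{\mathrm{H}}
\newcommand{\oC}{\mathrm{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\Opd}{\mathscr{O}\mathrm{p}}
\newcommand{\Bord}{\mathscr{B}\mathrm{ord}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Cosp}{\mathrm{Cosp}}
\newcommand{\Fill}{\mathrm{Fill}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
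\newcommand{\uMap}{\underline{\mathrm{Map}}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\BAut}{\mathrm{BAut}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\BHomeo}{\mathrm{BHomeo}}
\newcommand{\BTop}{\mathrm{BTop}}
\newcommand{\BSTop}{\mathrm{BSTop}}
\newcommand{\BSO}{\mathrm{BSO}}
\newcommand{\BG}{\mathrm{B}G}
\newcommand{\red}{\mathrm{red}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\interior}{\mathrm{int}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\lra}{\longrightarrow}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{nconvention}{Convention}
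\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{nrem}{Remark}

\begin{document}

\title[Purity and spaces of homeomorphisms]{Purity and the rational decomposition\\ of spaces of homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krannich and Kupers' rational pullback decomposition for classifying spaces of homeomorphism groups, and of its consequence that every Pontryagin class is nontrivial on an $\bfR^d$-bundle over a sphere for $d\ge6$. The operadic input comes from carrying a weight grading from $E_2$ to $E_d$ along a colimit formula. The boundary is handled by adding one nullhomotopy to a moduli problem, which also removes the hypothesis that it be $2$-connected.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A bundle of compact topological $d$-manifolds has an underlying fibration, and the total space of this fibration carries a vertical tangent bundle. Krannich and Kupers \cite{KK} proved that, rationally and under suitable hypotheses, the vertical tangent bundle is independent of whatever else is needed to turn the fibration into a bundle. Their main theorem expresses this as a pullback decomposition of a variant of $\BHomeo_\partial(M)$, and the purpose of this note is to give a short proof of it. We state its principal application first, then the decomposition, and then the result on operads behind it.

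\subsection*{Application: Pontryagin--Weiss classes}
The map $\mathrm{BO}\to\BTop$ is a rational equivalence, so bundles with fibre $\bfR^d$ have rational Pontryagin classes. For vector bundles, $p_k$ vanishes once $2k>d$. Weiss \cite{Weiss} found a range of such $(d,k)$ in which $p_k$ is nonzero on a Euclidean bundle over a sphere. Galatius and Randal-Williams \cite{GRWInd} later showed that the $p_k$ are algebraically independent in $\oH^*(\BTop(d);\bfQ)$ for $d\ge6$, by a method that does not produce bundles over spheres. The following is \cite[Theorem A]{KK}.

\begin{bigthm}\label{thm:PW}
If $d\ge6$ and $k\ge1$, then $p_k$ pairs nontrivially with $\pi_{4k}(\BTop(d))$.
\end{bigthm}

\subsection*{The pullback decomposition}
Let $M$ be a compact $d$-manifold with a locally flat disc $D^{d-1}\subset\partial M$, and put $\half\partial M=\partial M\setminus\interior(D^{d-1})$. Write $G=\Aut_\partial(M)$ for the group of homotopy automorphisms of $M$ relative to the whole boundary. For a space $K$ under $\half\partial M$, we form the homotopy orbits
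\[
Y(K)=\Map_{\half\partial}(M,K)/G
\]
of the space of maps relative to $\half\partial M$. The vertical tangent bundle defines a map $\BHomeo_\partial(M)\to Y(\BTop(d))$, which lands in a component denoted $\BAut_\partial(TM,\half\partial)$.

Fix $\theta\colon B\to\BSTop(d)$ and a lift $\ell\colon\half\partial M\to B$ of $TM|_{\half\partial M}$. Pulling back $\BHomeo_\partial(M)\to\BAut_\partial(TM,\half\partial)$ along $Y(B)\to Y(\BTop(d))$ gives the first map in
\begin{equation}\label{equ:sequence}
\BHomeo^\theta_\partial(M;\ell)\lra\BAut^\theta_\partial(TM;\ell)\lra\BAut_\partial(M)^\ell.
\end{equation}
The second is defined by factoring $\BAut^\theta_\partial(TM;\ell)\to\BG$ as a map with connected fibres followed by a covering. A subscript $\fQ$ denotes fibrewise Bousfield--Kan $\bfQ$-completion over $\BAut_\partial(M)^\ell$.

\begin{bigthm}\label{thm:pullback}
Suppose that $M$ is smoothable and $2$-connected, that $d\ge5$, that $B$ is nilpotent, and that $\theta_\bfQ$ factors through $\BSTop(d-2)_\bfQ\to\BSTop(d)_\bfQ$. Then the maps \eqref{equ:sequence} induce two sides of a homotopy pullback square
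\[
\begin{tikzcd}[row sep=0.45cm,column sep=0.6cm]
\BHomeo^\theta_\partial(M;\ell)_\fQ\rar\dar&Z\dar\\
\BAut^\theta_\partial(TM;\ell)_\fQ\rar&\BAut_\partial(M)^\ell.
\end{tikzcd}
\]
\end{bigthm}

\begin{nrem}\
\begin{enumerate}
\item This is \cite[Theorem F]{KK}, without the assumption made there that $\partial M$ is $2$-connected. The version for self-embeddings is discussed in Remark~\ref{rem:embeddings}.
\item The outline of the proof is that of \cite{KK}, which builds on \cite{Weiss}. Embedding calculus shows that the tangent bundle matters only through $\BTop(d)\to\BAut(E_d)$, and this map is rationally trivial on twice stabilised bundles. We use no result of \cite{KK}, but we share its external inputs, above all the embedding calculus of \cite{KKoperadic}. These are stated in Sections~\ref{sec:prelim} and \ref{sec:application}.
\item Embedding calculus only keeps $\half\partial M$ fixed. In \cite[Section 4]{KK}, following \cite{WeissConf}, the rest of the boundary is reconstructed from the interior and compared with its approximations through Moore--Postnikov truncations. We borrow the formula for these approximations, but only use it to choose a nullhomotopy in a highly connected space. No truncations are then needed.
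\end{enumerate}
\end{nrem}

\subsection*{Stabilising the rational $E_d$-operad twice}
The main saving is in the proof of the following result, in which $E_{d,\bfQ}$ is the rationalised little $d$-discs operad.

\begin{bigthm}\label{thm:null}
For $d\ge3$, the composition $\BSTop(d-2)\to\BTop(d)\to\BAut(E_{d,\bfQ})$ is nullhomotopic.
\end{bigthm}

\begin{nrem}\
\begin{enumerate}
\item In \cite{KK} this is deduced from a stronger statement about automorphisms of $E_{d-2,\bfQ}$ (Theorem G there), which we neither need nor reprove. That route requires tensor products of truncated operads and of rational pro-operads, and an obstruction-theoretic computation of weights on the homotopy groups of automorphism spaces. It occupies both appendices and most of Sections 2 and 3 of \cite{KK}. Our Section~\ref{sec:null} replaces all of this.
\item The idea of passing weights from $E_2$ to $E_d$ by additivity is due to Boavida de Brito and Horel \cite{BH}. That purity implies formality goes back to \cite{DGMS}; see \cite{Petersen} for $E_2$ and \cite{CH} for the functorial form. The closest relative of our argument is the proof of $\mathrm{O}(d)$-equivariant formality in \cite{BCH}. What we add is a colimit formula that carries a grading across the tensor product without any completion, and the use of $E_\infty$ to see that the resulting weight is nonzero.
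\end{enumerate}
\end{nrem}

\section{Preliminaries}\label{sec:prelim}
This section collects the quoted results on rationalisation, operads and embedding calculus.

\begin{nconvention}
Categories and operads are $\infty$-categories and $\infty$-operads, $\cS$ is the category of spaces, and all limits, colimits, fibres and orbits are homotopical. Cohomology is rational. Connected spaces are nonempty. A \emph{covering} is a map with discrete, possibly empty, fibres. A sequence of maps or spaces indexed by $k$ is \emph{increasingly connected} if its connectivity tends to infinity with $k$.
\end{nconvention}

\subsection{Rationalisation}
We write $(-)_\bfQ$ for Bousfield--Kan $\bfQ$-completion. Spaces over $W$ are the same as functors $W\to\cS$, and $(-)_\fQ$ is postcomposition with $(-)_\bfQ$. We use three facts from \cite{BK}.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} Completion preserves disjoint unions, finite products and the connectivity of maps. On nilpotent spaces it is the usual rationalisation (I.7.1, I.7.2, IV.5.1, V.3.1).
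\item\label{Q2} If $A\to C$ is a map with connected fibre between connected nilpotent spaces, then $(A\times_CD)_\bfQ\simeq A_\bfQ\times_{C_\bfQ}D_\bfQ$ for all $D\to C$. Indeed, $\pi_1(C)$ acts nilpotently on the homology of the fibre (II.4.5, II.5.4), and hence so does the fundamental group of each component of $D$. So the fibre lemma (II.5.1) applies to both $A\to C$ and $A\times_CD\to D$.
\item\label{Q3} If $(M,M_0)$ is a finite CW pair and $K$ is a nilpotent space under $M_0$, then the components of $\Map_{M_0}(M,K)$ are nilpotent, and each is rationalised by the corresponding component of $\Map_{M_0}(M,K_\bfQ)$ (V.5.1).
\end{enumerate}
Maps with connected fibres and coverings form a factorisation system on $\cS$ \cite[5.2.8.16]{HTT}, and thus objectwise on any category of diagrams of spaces.

Let $\CAlg$ be the category of commutative differential graded $\bfQ$-algebras with quasi-isomorphisms inverted. Sullivan's functor $\oC^*\colon\cS^\op\to\CAlg$ preserves limits, and $X_\bfQ\simeq\Map_{\CAlg}(\oC^*(X),\bfQ)$ naturally in simply connected spaces $X$ of finite type \cite{BG}.

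\subsection{Operads}\label{sec:operads}
The category $\Opd$ of operads has a tensor product which preserves colimits in each variable \cite[2.2.5]{HA}. It is equivalent to the category of complete Segal presheaves on the category $\Omega$ of trees \cite{HM}. The full subcategory $\Opd^\red$ of \emph{reduced} operads consists of the presheaves $\cO$ whose spaces of colours, nullary operations and unary operations are contractible, and for which $\cO(T)$ is the product of the spaces of operations $\cO(|v|)$ over the vertices $v$ of $T$. The inclusion $\Opd^\red\subset\Opd$ has a left adjoint $(-)^\red$.

These conditions only involve finite products. So sifted colimits of reduced operads are computed objectwise, and are preserved by the inclusion into $\Opd$. For the same reason, objectwise completion of a reduced operad $\cO$ gives a reduced operad $\cO_\bfQ$.

The operad $E_d$ is reduced, and $E_d(n)$ is the space of ordered configurations of $n$ points in $\bfR^d$. For $d\ge2$, its cohomology ring is generated by the pullbacks of a generator of $\oH^{d-1}(E_d(2))\cong\bfQ$ along the maps that forget all but two points \cite{Cohen}. The colimit $E_\infty=\colim_mE_m$ is the terminal operad.

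To a space $X$ over $\BTop(d)$, Lurie associates an operad $\mathbb E_X$ \cite[5.4.2.10]{HA}. Restricting to points defines $t\colon\BTop(d)\to\BAut(E_d)\subset\Opd$; see \cite[Section 5.1.1]{KKoperadic}. The additivity theorem \cite[5.4.2.14]{HA} says that taking products of embeddings gives a natural equivalence $\mathbb E_X\otimes\mathbb E_{X'}\simeq\mathbb E_{X\times X'}$. In particular $E_n\otimes E_m\simeq E_{n+m}$, and
\begin{equation}\label{equ:additivity}
t(x)\otimes E_2\simeq t(x\times\bfR^2)\quad\text{naturally in }x\in\BTop(d-2).
\end{equation}

\begin{thm}[Drinfel'd, Tamarkin, Fresse]\label{thm:formality}
The functor $\Omega\to\CAlg$ given by $T\mapsto\oC^*(E_2(T))$ is equivalent to $T\mapsto\oH^*(E_2(T))$ with zero differential.
\end{thm}

This is the rational formality of $E_2$ as a Hopf cooperad, nullary operation included. It follows from the existence of rational associators \cite{Drinfeld,Tamarkin}; see \cite[II.14.1--2]{Fresse}, and \cite[Theorem C]{BH} for a homotopy coherent formulation.

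Finally, let $K_k=\BAut_{\le k}(E_d)$ be the classifying space of the automorphisms of the truncation of $E_d$ to arities $\le k$, and let $\widetilde K_k=\BAut^\id_{\le k}(E_d)$ be its universal cover. Truncation commutes with rationalisation, and by \cite[Theorems 7.9 and 7.10]{KKDisc} the resulting map of towers
\begin{equation}\label{equ:truncated}
\widetilde K_\bullet\lra\BAut^\id_{\le\bullet}(E_{d,\bfQ})
\end{equation}
is a levelwise rational equivalence in the dimensions $d\ge5$ in which we use it.

\subsection{Embedding calculus}
For a symmetric monoidal double category $\cM$, we write $\cM_{P,Q}$ for the category of morphisms from $P$ to $Q$, $\cup$ for composition, $\sqcup$ for the monoidal product, and $\varnothing$ for its unit. One example is $\Cosp(\cS_{/K})$, the cospans of spaces over $K$. Another is $\Bord$. Its objects are possibly noncompact topological $(d-1)$-manifolds without boundary, and $\Bord_{P,Q}$ consists of possibly noncompact bordisms and embeddings fixing $P$ and $Q$.

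A compact bordism $V$ between manifolds with boundary has a \emph{horizontal} boundary $\partial^hV$, the closure of the part of $\partial V$ outside the two ends. Removing it gives a morphism $V^\circ=V\setminus\partial^hV$ in $\Bord$, which is isotopy equivalent to $V$.

\begin{thm}[{\cite[Sections 5.3 and 5.7, Theorem 6.3, Remark 6.11]{KKoperadic}}]\label{thm:calculus}
There is a tower, indexed by $k\ge1$, of diagrams of symmetric monoidal double categories
\begin{equation}\label{equ:calculus}
\begin{tikzcd}[row sep=0.45cm,column sep=0.7cm]
\Bord\rar&\cT_k\rar\dar&\Cosp(\cS_{/\BTop(d)})\dar\\
&\cP_k\rar&\Cosp(\cS_{/K_k})
\end{tikzcd}
\end{equation}
with the following properties.
\begin{enumerate}
\item\label{E1} The square is a pullback. Its right column is induced by $t$ and truncation, and the top row sends a bordism to its underlying cospan with its tangent classifier.
\item\label{E2} For each of the five double categories $\cM$, the unit is initial in $\cM_{\varnothing,\varnothing}$. The component $\cD_\cM$ of the image of $\bfR^d$ in the core of $\cM_{\varnothing,\varnothing}$ is $\BTop(d)$ in the top row and $K_k$ in the bottom row. The horizontal functors are equivalences on these components.
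\item\label{E3} Let $V$ be a smoothable compact nullbordism such that $d\ge5$ and $\partial^hV\subset V$ is $2$-connected. Then $\Bord\to\cT_k$ is increasingly connected on the spaces of maps $V^\circ\to V^\circ$ and $V^\circ\sqcup\bfR^d\to V^\circ$.
\end{enumerate}
\end{thm}

Here $\cT_k$ and $\cP_k$ are the Morita categories of truncated unital right modules underlying topological and particle embedding calculus. The image of $\bfR^d$ is the module represented by a colour, so \ref{E2} comes from the Yoneda lemma and Kister's theorem \cite{Kister} that $\Emb(\bfR^d,\bfR^d)\simeq\mathrm{Top}(d)$.

\section{Twice-iterated stabilisation by purity}\label{sec:null}

\subsection{Strategy of proof}
We write the spaces of operations of $t(x)\otimes E_2$ as colimits of products of spaces of operations of $E_2$. By formality, the cochains of the latter have a weight grading, which the cochains of $t(x)\otimes E_2$ then inherit naturally in $x$. This grading turns out to be pure. A family of pure algebras is determined by its cohomology, so over a simply connected base it is constant.

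\subsection{A colimit formula}
Let $\cF\subset\Opd^\red$ be the full subcategory on the finite coproducts of the objects that corepresent the functors $\cO\mapsto\cO(n)$. For $f\in\cF$ write $\cO(f)=\Map(f,\cO)$; this is a finite product of spaces $\cO(n)$. The functors $\cO\mapsto\cO(n)$ preserve sifted colimits and jointly detect equivalences. Hence $\Opd^\red$ is freely generated by $\cF$ under sifted colimits, and is equivalent to the category of functors $\cF^\op\to\cS$ that preserve finite products (\cite[4.7.3.18]{HA}, \cite[5.5.8.22]{HTT}). The presheaf on trees is recovered by restriction along $(-)^\red\colon\Omega\to\cF$.

\begin{lem}\label{lem:formality}
The functors $\oC^*(E_2(-))$ and $\oH^*(E_2(-))$ from $\cF$ to $\CAlg$ are equivalent.
\end{lem}

\begin{proof}
For any category $\cV$ with finite products, restriction to $\Omega$ is fully faithful on the functors $\cF^\op\to\cV$ that preserve finite products. We have just seen this for $\cV=\cS$. It follows for presheaf categories, and then in general by the Yoneda embedding. Now take $\cV=\CAlg^\op$. Both functors preserve finite products by the K\"unneth theorem, so Theorem~\ref{thm:formality} gives the claim.
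\end{proof}

For $x\in\BSTop(d-2)$ and $g\in\cF$, consider the functor
\[
\Psi_{x,g}\colon\Opd^\red\lra\cS,\qquad \cO\longmapsto\big(t(x)\otimes\cO\big)^\red(g).
\]
Let $J_{x,g}$ be the category of pairs $(f,a)$ with $f\in\cF$ and $a\in\Psi_{x,g}(f)$.

\begin{lem}\label{lem:colimit}
The natural map $\colim_{(f,a)\in J_{x,g}^\op}\cO(f)\to\Psi_{x,g}(\cO)$, which sends $\varphi\colon f\to\cO$ to $\varphi_*(a)$, is an equivalence.
\end{lem}

\begin{proof}
It is an equivalence for $\cO\in\cF$ by the Yoneda lemma. Both sides preserve sifted colimits in $\cO$. For the target, this holds because each of the inclusion $\Opd^\red\subset\Opd$, the functors $t(x)\otimes(-)$ and $(-)^\red$, and evaluation at $g$ does so.
\end{proof}

Given a functor $R\colon\cF\to\cV$ to a category with limits, we define
\[
R^+\colon\BSTop(d-2)\times\cF\lra\cV,\qquad R^+(x,g)=\lim_{(f,a)\in J_{x,g}}R(f).
\]
This construction commutes with limit-preserving functors out of $\cV$. By Lemma~\ref{lem:colimit}, there is a natural equivalence
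\begin{equation}\label{equ:plus}
\oC^*(\cO(-))^+(x,g)\simeq\oC^*(\Psi_{x,g}(\cO)).
\end{equation}

\subsection{Pure algebras}
Let $\CAlg^\gr$ be the category of commutative differential graded algebras with an additional grading $A=\bigoplus_{w\ge0}A_w$ by \emph{weights}, again with quasi-isomorphisms inverted. Limits in it are computed weightwise on underlying complexes. So the two functors $\CAlg^\gr\to\CAlg$ given by $A\mapsto A_0$ and $A\mapsto\Pi A=\prod_wA_w$ preserve limits. For a rational number $s>0$, call $A$ \emph{pure of slope $s$} if $\oH^n(A_w)=0$ whenever $n\neq sw$. The next lemma is standard; compare \cite{CH}.

\begin{lem}\label{lem:pure}
Every diagram in $\CAlg^\gr$ of algebras that are pure of slope $s$ is equivalent to the diagram of its cohomology algebras.
\end{lem}

\begin{proof}
For any strict weight-graded algebra $A$, let $\tau A\subset A$ consist in weight $w$ of the elements of degree less than $\lfloor sw\rfloor$ and the cocycles of degree $\lfloor sw\rfloor$. This is a differential subalgebra, since $\lfloor sw\rfloor+\lfloor sw'\rfloor\le\lfloor s(w+w')\rfloor$. Let $hA$ be the sum of the groups $\oH^{sw}(A_w)$ over those $w$ for which $sw$ is an integer. Define $\tau A\to hA$ by sending an element of weight $w$ to its class if its degree is $sw$, and to zero otherwise. This is multiplicative, because a product in $\tau A$ has degree equal to $s$ times its weight only if both factors do.

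The functors $\tau$ and $h$ preserve quasi-isomorphisms, so the natural zig-zag $A\leftarrow\tau A\to hA$ descends to $\CAlg^\gr$. On pure algebras it consists of equivalences.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:null}}
Let $R\colon\cF\to\CAlg^\gr$ send $f$ to $\oH^*(E_2(f))$, with weight equal to degree, and put $A=R^+$. Lemma~\ref{lem:formality} gives $\Pi R\simeq\oC^*(E_2(-))$. By \eqref{equ:plus} and \eqref{equ:additivity} we obtain
\begin{equation}\label{equ:total}
\Pi A(x,g)\simeq\oC^*\big(t(x\times\bfR^2)(g)\big),
\end{equation}
naturally in $x$ and $g$. The spaces $E_2(f)$ are connected, so the weight zero part of $R$ is the constant functor $\bfQ\simeq\oC^*(E_\infty(-))$. By additivity, $\Psi_{x,g}(E_\infty)\simeq\colim_mE_{d-2+m}(g)$. This is contractible, because the terms are increasingly connected. So \eqref{equ:plus} also gives
\begin{equation}\label{equ:zero}
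A(x,g)_0\simeq\bfQ.
\end{equation}

We claim that $A$ is pure. By \eqref{equ:total}, the finite-dimensional algebra $\oH^*(E_d(g))$ is the direct sum of the groups $\oH^*(A(x,g)_w)$. This weight grading is multiplicative and natural in $g$. The line $\oH^{d-1}(E_d(2))$ lies in a single weight $w$, which does not depend on $x$ and is positive by \eqref{equ:zero}. The maps $\cO(n)\to\cO(2)$ that insert nullary operations are natural in the reduced operad $\cO$, so they come from morphisms in $\cF$. Therefore $\oH^*(E_d(g))$ is generated by classes of degree $d-1$ and weight $w$. This says that all $A(x,g)$ are pure of slope $(d-1)/w$.

By Lemma~\ref{lem:pure}, the functor $A$ factors through the ordinary category of weight-graded algebras with zero differential. So the map $x\mapsto A(x,-)$ factors through the core of an ordinary category of diagrams, which is a $1$-type. As $\BSTop(d-2)$ is simply connected, this map is nullhomotopic. Finally, $E_d(g)$ is simply connected of finite type because $d\ge3$, so \eqref{equ:total} gives
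\[
t(x\times\bfR^2)_\bfQ\simeq\Map_{\CAlg}(\Pi A(x,-),\bfQ).
\]
Hence $x\mapsto t(x\times\bfR^2)_\bfQ$ is nullhomotopic too.\qed

\begin{cor}\label{cor:null}
For $d$ and $\theta$ as in Theorem~\ref{thm:pullback}, the map of towers $B_\bfQ\to(\widetilde K_\bullet)_\bfQ$ factors through a point.
\end{cor}

\begin{proof}
The nullhomotopy of Theorem~\ref{thm:null} lifts to the universal cover $\BAut^\id(E_{d,\bfQ})$, which maps to the target of \eqref{equ:truncated}. Rationalise, use that \eqref{equ:truncated} becomes an equivalence, and precompose with $B_\bfQ\to\BSTop(d-2)_\bfQ$.
\end{proof}

\section{Boundary conditions as nullhomotopies}\label{sec:boundary}
Regard $M$ as a nullbordism of $\half\partial M$ with horizontal boundary $D^{d-1}$. Embedding calculus converges for $M^\circ$, but it only produces homotopy automorphisms relative to $\half\partial M$. To fix all of $\partial M$ amounts to fixing in addition a nullhomotopy of $S^{d-2}=\partial D^{d-1}$. In this section we make such a nullhomotopy part of the data. Throughout, $\cM$ is one of the double categories in \eqref{equ:calculus}, and a manifold and its image in $\cM$ have the same name.

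\subsection{Horizontal boundaries}
For $V\in\cM_{P,Q}$ and $R\in\cD_\cM$ there is a canonical map $V\simeq V\sqcup\varnothing\to V\sqcup R$. Following \cite[Section 4.2]{KK}, we consider the space of pairs consisting of $R$ and a retraction of this map,
\[
\partial^h_\cM V=\colim_{R\in\cD_\cM}\ \fib_\id\big(\Map(V\sqcup R,V)\to\Map(V,V)\big).
\]
Composing a retraction with the identity of $V'\in\cM_{Q,Q'}$ gives a \emph{gluing map} $\partial^h_\cM V\to\partial^h_\cM(V\cup V')$. These constructions are natural in equivalences of $V$ and $V'$, and in the functors of \eqref{equ:calculus} and of the tower.

\begin{lem}\label{lem:boundary}\
\begin{enumerate}
\item\label{B1} For a morphism $V$ of $\cT_k$, the spaces $\partial^h_\cM V$ associated with the four corners of the square in \eqref{equ:calculus} form a pullback.
\item\label{B2} If $\cM$ is one of the two cospan categories, then $\partial^h_\cM V$ is the underlying space of $V$, and the gluing map is the inclusion $V\to V\cup V'$.
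\item\label{B3} For a compact bordism $V$ we have $\partial^h_{\Bord}V^\circ\simeq\partial^hV$, compatibly with gluing. The map to the space in \ref{B2} is the inclusion $\partial^hV\subset V$.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem~\ref{thm:calculus}~\ref{E2} the four spaces $\cD_\cM$ form a pullback. The fibres over them form a pullback by Theorem~\ref{thm:calculus}~\ref{E1}. This gives \ref{B1}.

In $\Cosp(\cS_{/K})$ the product $\sqcup$ is the coproduct, and $R$ is a point of $K$. A retraction is thus a point of the fibre of $V\to K$ over $R$. Taking the colimit over $K$ gives \ref{B2}.

For \ref{B3}, attach an outer collar $\interior(\partial^hV)\times[0,1)$ to $V^\circ$ and call the result $V^+$. The inclusion $V^\circ\subset V^+$ is an isotopy equivalence relative to the ends. So the space of retractions for $R=\bfR^d$ is the fibre over this inclusion of the restriction map
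\[
\Emb_\partial(V^\circ\sqcup\bfR^d,V^+)\lra\Emb_\partial(V^\circ,V^+).
\]
By the parametrised isotopy extension theorem, applied to compact cores, this fibre is the space of embeddings of $\bfR^d$ into the open collar $\interior(\partial^hV)\times(0,1)$. By Kister's theorem, evaluation at the origin identifies its orbits under $\Emb(\bfR^d,\bfR^d)$ with the open collar itself. The resulting equivalence is induced by the inclusion of the collar, which gives both compatibilities.
\end{proof}

\subsection{Filling in the disc}
From now on, $M$ is as in Theorem~\ref{thm:pullback}. A locally flat disc in $\partial M$ can be moved to a smooth one by a homeomorphism, so Theorem~\ref{thm:calculus}~\ref{E3} applies to $M$. Put $P=\interior(\half\partial M)$. The identity bordism $U=\half\partial M\times[0,1]$ has horizontal boundary $S^{d-2}\times[0,1]$. So for every $V\in\cM_{P,\varnothing}$ we get a natural map
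\[
\iota_V\colon S^{d-2}\simeq\partial^h_{\Bord}U^\circ\lra\partial^h_\cM U^\circ\lra\partial^h_\cM(U^\circ\cup V)\simeq\partial^h_\cM V.
\]

\begin{dfn}
The space $\Fill(\cM)$ consists of pairs of an object $V$ of the core $\cM_{P,\varnothing}^\simeq$ and an extension of $\iota_V$ over $D^{d-1}$.
\end{dfn}

By Lemma~\ref{lem:boundary}~\ref{B1}, applying $\Fill$ to the square in \eqref{equ:calculus} gives a pullback. For cospans, $\iota_V$ is the composition $S^{d-2}\subset\half\partial M\to V$, by parts \ref{B2} and \ref{B3} of the lemma. A point of $\Fill(\Cosp(\cS_{/K}))$ is therefore a space $V$ under $\partial M=\half\partial M\cup_{S^{d-2}}D^{d-1}$ together with a map $V\to K$ under $\half\partial M$. The components on which $V$ is equivalent to $M$ under $\partial M$ make up the space $Y(K)$ from the introduction.

Now regard $N=\partial M\times[0,1]$ as a bordism from $\half\partial M$ to $\partial M$ with horizontal boundary $D^{d-1}\times\{0\}$. Then $N^\circ\cup M\cong M^\circ$, and $N^\circ\cup(-)$ induces a map $\BHomeo_\partial(M)\to\Bord_{P,\varnothing}^\simeq$. The gluing map
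\[
D^{d-1}\simeq\partial^h_{\Bord}N^\circ\lra\partial^h_{\Bord}(N^\circ\cup M)
\]
extends $\iota_{N^\circ\cup M}$ and is natural in homeomorphisms of $M$ relative to $\partial M$. So we obtain a lift
\begin{equation}\label{equ:lift}
\BHomeo_\partial(M)\lra\Fill(\Bord).
\end{equation}
On passing to cospans, this extension gives $N\cup M\simeq M$ its usual structure $\partial M\simeq N\to N\cup M$ of a space under $\partial M$. Hence \eqref{equ:lift} lifts the map $\BHomeo_\partial(M)\to Y(\BTop(d))$ of the introduction.

The following well-known fact also appears in \cite[Section 5.1]{KK}.

\begin{lem}\label{lem:alexander}
The map $\BHomeo_\partial(M)\to\Bord_{P,\varnothing}^\simeq$ is the inclusion of a component.
\end{lem}

\begin{proof}
Put $M^+=M\cup_{D^{d-1}}(D^{d-1}\times[0,1])$. It suffices to show that the restriction map $\Homeo_\partial(M^+)\to\Emb_{\half\partial}(M,M^+)$ is an equivalence. Here we may use locally flat embeddings $e$ that send $\interior(D^{d-1})$ into the interior. By isotopy extension, the fibre over $e$ is the space of homeomorphisms, prescribed on the boundary sphere, from $D^{d-1}\times[0,1]$ to the closure $Q$ of the complement of $e(M)$. From $M^+=e(M)\cup_{D^{d-1}}Q$ we get $M\simeq M\vee Q$. As $M$ is simply connected with finitely generated homology, $Q$ is contractible. So $Q$ is a disc by the topological Poincar\'e conjecture, and the fibre is contractible by the Alexander trick.
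\end{proof}

\begin{prop}\label{prop:approx}
There is a commutative square of towers, with constant left column,
\[
\begin{tikzcd}[row sep=0.45cm,column sep=0.7cm]
\BHomeo_\partial(M)\rar\dar&Z_\bullet\dar\\
Y(\BTop(d))\rar&Y(K_\bullet)
\end{tikzcd}
\]
and a sequence $n_k\to\infty$, such that each fibre of the map from $\BHomeo_\partial(M)$ to $Y(\BTop(d))\times_{Y(K_k)}Z_k$ is empty or $n_k$-connected.
\end{prop}

\begin{proof}
Let $Z_k\subset\Fill(\cP_k)$ be the preimage of $Y(K_k)$. The square is induced by \eqref{equ:lift} and \eqref{equ:calculus}, and the pullback in the statement is a union of components of $\Fill(\cT_k)$. So we have to show that the first map in
\[
\BHomeo_\partial(M)\lra\Fill(\cT_k)\lra(\cT_k)_{P,\varnothing}^\simeq
\]
is increasingly connected onto the component that it hits. The composition has this property by Lemma~\ref{lem:alexander} and Theorem~\ref{thm:calculus}~\ref{E3}. By parts \ref{E2} and \ref{E3} of that theorem, the map $D^{d-1}\simeq\partial^h_{\Bord}M^\circ\to\partial^h_{\cT_k}M^\circ$ is increasingly connected, and hence so is its target. The fibre of the second map over $M^\circ$ is the space of nullhomotopies of a map from $S^{d-2}$ to this target. It is therefore increasingly connected as well, and the claim follows.
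\end{proof}

\section{The rational pullback decomposition}
We now prove Theorem~\ref{thm:pullback}. Abbreviate the sequence \eqref{equ:sequence} to $X^\theta\to Y^\theta\to W$. We work in the category $\Fun(W,\cS)$, in which all operations and properties are understood objectwise. Let $F$ and $A$ be the functors given by the fibres of $X^\theta$ and $Y^\theta$ over $W$. The theorem says that $F_\bfQ\to A_\bfQ$ is the projection from a product.

For a space $K$ under $\half\partial M$, let $\uMap(K)$ be the functor given by the pullback of $Y(K)$ along $W\to\BG$. Its values are $\Map_{\half\partial}(M,K)$. The space $Y^\theta$ is a union of components of $Y(B)$. By the definition of $W$, each value of $A$ is thus one component of the corresponding value of $\uMap(B)$. In particular $A$ is connected and nilpotent, by \ref{Q3}.

\subsection{A nullhomotopy}
The map $B\to\BSTop(d)\to\widetilde K_\bullet$ induces a map of towers $A\to\uMap(\widetilde K_\bullet)$. Factor it as
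\[
A\lra C_\bullet\lra\uMap(\widetilde K_\bullet),
\]
where the first map has connected fibres and the second is a covering. Each $C_k$ is connected, and it is nilpotent by \ref{Q3}.

\begin{lem}\label{lem:factor}
The map of towers $A_\bfQ\to(C_\bullet)_\bfQ$ factors through the terminal object.
\end{lem}

\begin{proof}
Rationalisation preserves injections of nilpotent groups. Together with \ref{Q3}, this shows that the right map in the following square is a covering:
\[
\begin{tikzcd}[row sep=0.5cm,column sep=0.8cm]
A_\bfQ\rar\dar&(C_\bullet)_\bfQ\dar\\
\ast\rar\arrow[ur,dashed]&\uMap((\widetilde K_\bullet)_\bfQ).
\end{tikzcd}
\]
The composition through the top right corner factors through $\uMap(B_\bfQ)$, and hence through $\uMap(\ast)=\ast$ by Corollary~\ref{cor:null}. This provides the bottom map and the commutativity. The left map has connected fibres, so there is a unique dashed filler.
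\end{proof}

\subsection{The proof of Theorem~\ref{thm:pullback}}
Discarding finitely many stages, we may assume that $n_k\ge0$ in Proposition~\ref{prop:approx}. The total space of $C_k$ maps to $Y(K_k)$. Pull back $Z_k$ along this map, and let $D_k$ consist of those components of the result that are hit by $F$. We obtain a map of towers over $A$,
\begin{equation}\label{equ:compare}
F\lra A\times_{C_\bullet}D_\bullet.
\end{equation}
Up to the omitted components, this is the base change along $Y^\theta\to Y(\BTop(d))$ of the map in Proposition~\ref{prop:approx}. So its fibres at stage $k$ are empty or $n_k$-connected. None is empty, because $F\to D_k$ is surjective on components and $A\times_{C_k}D_k\to D_k$ has connected fibres.

Thus \eqref{equ:compare} is increasingly connected, and by \ref{Q1} it remains so after completion. Using \ref{Q2} and then Lemma~\ref{lem:factor}, we get equivalences over $A_\bfQ$
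\[
F_\bfQ\simeq\lim_k\,(A\times_{C_k}D_k)_\bfQ\simeq\lim_k\,\big(A_\bfQ\times_{(C_k)_\bfQ}(D_k)_\bfQ\big)\simeq A_\bfQ\times\lim_k\,\big(\ast\times_{(C_k)_\bfQ}(D_k)_\bfQ\big).
\]
Let $Z\to W$ be the total space of the last factor. Then $X^\theta_\fQ\simeq Y^\theta_\fQ\times_WZ$ over $Y^\theta_\fQ$, as required.\qed

\begin{rem}\label{rem:embeddings}
The same proof gives the version for self-embeddings in \cite[Theorem 5.1]{KK}. There $(M,\partial^vM,\partial^hM)$ is a smoothable compact triad with $d\ge5$ and $\partial^hM\subset M$ a $2$-connected inclusion. The group $\Homeo_\partial(M)$ is replaced by the invertible self-embeddings $\Emb_{\partial^v}(M)^\times$, and $G$ by the homotopy automorphisms of the triad relative to $\partial^vM$.

Only the definition of $\Fill(\cM)$ changes. Put $S=\partial^vM\cap\partial^hM$. A point now consists of an object $V$, a space $Q$ under $S$ that is equivalent to $\partial^hM$, and a map $Q\to\partial^h_\cM V$ under $S$. Asking that $V\simeq M^\circ$ and that this map be an equivalence singles out $\mathrm{B}\Emb_{\partial^v}(M)^\times$ as a component of $\Fill(\Bord)$. It maps to its component of $\Fill(\cT_k)$ by an increasingly connected map, since $\partial^hM\to\partial^h_{\cT_k}M^\circ$ is increasingly connected and $(\partial^hM,S)$ is finite. So Proposition~\ref{prop:approx} persists. The rest of the proof uses only that $B$ is nilpotent and the conclusion of Corollary~\ref{cor:null}.
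\end{rem}

\section{Application to Pontryagin--Weiss classes}\label{sec:application}
As in \cite{Weiss,KK}, we deduce Theorem~\ref{thm:PW} by comparing two descriptions of a family signature. We use the decomposition only to make a $\theta$-structure constant, which avoids the secondary characteristic classes of \cite[Section 6.1]{KK}.

Pontryagin classes are stable and $p_1$ is nonzero on $\pi_4(\BSO(3))$, so we may assume $d=6$ and $k\ge2$. Over a sphere, the Hirzebruch class $\cL_k$ is a multiple of $p_k$. It therefore suffices to show that $\cL_k$ is nonzero on $\pi_{4k}(K)$, where $K=\BSTop(6)_\bfQ$.

\subsection{A nontrivial signature class}
Let $\overline M=(S^3\times S^3)^{\sharp g}$ and $M=\overline M\setminus\interior(D^6)$. Take $\theta$ to be the composition
\[
B=\mathrm{BSpin}(3)\lra\BSO(3)\lra\BSTop(6).
\]
A smooth framing of $M$ gives a $\theta$-structure with constant underlying map $M\to B$, and we let $\ell$ be its restriction. These data satisfy the hypotheses of Theorem~\ref{thm:pullback}. Since $\half\partial M$ is a disc, $M\simeq\bigvee^{2g}S^3$ and $B$ is $3$-connected, the space $\Map_{\half\partial}(M,B)$ is connected. Hence $Y^\theta=Y(B)$ and $W=\BG$. The constant map is fixed by $G$, so it defines a section of $Y(B)\to\BG$.

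The group $G$ acts on $\overline M=M\cup_{\partial M}D^6$. Put $\overline Y=\Map_{\half\partial}(\overline M,K)/G$. This space carries an oriented fibration with fibre $\overline M$ whose total space maps to $K$. Integrating $\cL_k$ along the fibres gives a class $\kappa\in\oH^{4k-6}(\overline Y)$. The vertical tangent bundle of the universal $M$-bundle, closed up by a disc, gives a map $\BHomeo_\partial(M)\to\overline Y$. It induces the top map in a commutative square over $\BG$
\begin{equation}\label{equ:closed}
\begin{tikzcd}[row sep=0.45cm,column sep=0.7cm]
X^\theta\rar\dar&\overline Y\dar\\
Y(B)\rar&Y(K).
\end{tikzcd}
\end{equation}
We quote two results about $\kappa$.
\begin{enumerate}
\item By the family signature theorem for topological bundles \cite[Theorem 2.6]{RW}, the class $\kappa$ on $\BHomeo_\partial(M)$ is pulled back from the classifying space of the isometry group of the intersection form. So there is a class $\sigma\in\oH^{4k-6}(\BG)$ with $\kappa=\sigma$ on $X^\theta$.
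\item By \cite[Corollary 1.8]{GRW}, the moduli space of smooth $M$-bundles with $\theta$-structure, both trivialised on the boundary, has a component whose cohomology is free graded-commutative in a range of degrees growing with $g$. The generators are the fibre integrals of a basis of $\oH^{>6}(B)$.
\end{enumerate}
The moduli space in (ii) maps to $X^\theta$. The class $\theta^*\cL_k$ is $p_1^k$ times the coefficient of $z^{2k}$ in $z/\tanh(z)$, so it is nonzero. We fix $g$ large, and conclude that $\sigma\neq0$ on $X^\theta$.

\subsection{The proof of Theorem~\ref{thm:PW}}
By \ref{Q3}, the right column of \eqref{equ:closed} is fibrewise $\bfQ$-complete over $\BG$. So the square extends over the fibrewise completion of its left column. The identity $\kappa=\sigma$ continues to hold on $X^\theta_\fQ$. Indeed, it says that a map $X^\theta\to\BG\times K(\bfQ,4k-6)$ over $\BG$ factors through the zero section, and we may complete this factorisation fibrewise.

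Theorem~\ref{thm:pullback} gives $X^\theta_\fQ\simeq Y(B)_\fQ\times_{\BG}Z$. The map $X^\theta\to\BG$ factors through $Z$, so $\sigma\neq0$ on $Z$. The constant section of $Y(B)$ gives a map $Z\to X^\theta_\fQ$ over $\BG$. Its composition with $X^\theta_\fQ\to\overline Y$ lies over the constant section of $Y(K)$. The part of $\overline Y$ over that section is
\[
\Map_*(\overline M/M,K)/G\simeq\Omega^6K\times\BG,
\]
because $G$ acts trivially on $\overline M/M=D^6/\partial D^6$. The collapse $\overline M\to S^6$ has degree one, so on this part $\kappa$ is the sixfold looping of $\cL_k$.

We have thus found a map $Z\to\Omega^6K$ which pulls back $\Omega^6\cL_k$ to $\sigma\neq0$. Its adjoint $\Sigma^6(Z_+)\to K$ is nontrivial on $\cL_k$. A simply connected suspension has a surjective rational Hurewicz map \cite[Theorem 24.5]{FHT}, so $\cL_k$ is nonzero on $\pi_{4k}(K)=\pi_{4k}(\BSTop(6))\otimes\bfQ$.\qed

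\begin{thebibliography}{DGMS75}

\bibitem[BCH25]{BCH} P.~Boavida de Brito, J.~Cirici, and G.~Horel, \emph{Equivariant formality of the little disks operad}, arXiv:2501.03726.

\bibitem[BH21]{BH} P.~Boavida de Brito and G.~Horel, \emph{On the formality of the little disks operad in positive characteristic}, J. Lond. Math. Soc. \textbf{104} (2021).

\bibitem[BG76]{BG} A.~K. Bousfield and V.~K.~A.~M. Gugenheim, \emph{On PL de Rham theory and rational homotopy type}, Mem. Amer. Math. Soc. \textbf{8} (1976), no.~179.

\bibitem[BK72]{BK} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[CH20]{CH} J.~Cirici and G.~Horel, \emph{Mixed Hodge structures and formality of symmetric monoidal functors}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020).

\bibitem[Coh76]{Cohen} F.~R. Cohen, \emph{The homology of $\mathcal C_{n+1}$-spaces, $n\ge0$}, in: The homology of iterated loop spaces, Lecture Notes in Math. 533, Springer, 1976.

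\bibitem[DGMS75]{DGMS} P.~Deligne, P.~Griffiths, J.~Morgan, and D.~Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. \textbf{29} (1975).

\bibitem[Dri91]{Drinfeld} V.~G. Drinfel'd, \emph{On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\bfQ}/\bfQ)$}, Leningrad Math. J. \textbf{2} (1991).

\bibitem[FHT01]{FHT} Y.~F\'elix, S.~Halperin, and J.-C. Thomas, \emph{Rational homotopy theory}, Grad. Texts in Math. 205, Springer, 2001.

\bibitem[Fre17]{Fresse} B.~Fresse, \emph{Homotopy of operads and Grothendieck--Teichm\"uller groups}, Math. Surveys Monogr. 217, Amer. Math. Soc., 2017.

\bibitem[GRW17]{GRW} S.~Galatius and O.~Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds. II}, Ann. of Math. \textbf{186} (2017).

\bibitem[GRW22]{GRWInd} S.~Galatius and O.~Randal-Williams, \emph{Algebraic independence of topological Pontryagin classes}, arXiv:2208.11507.

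\bibitem[HM24]{HM} V.~Hinich and I.~Moerdijk, \emph{On the equivalence of Lurie's $\infty$-operads and dendroidal $\infty$-operads}, J. Topol. \textbf{17} (2024).

\bibitem[Kis64]{Kister} J.~M. Kister, \emph{Microbundles are fibre bundles}, Ann. of Math. \textbf{80} (1964).

\bibitem[KK24a]{KKDisc} M.~Krannich and A.~Kupers, \emph{The Disc-structure space}, Forum Math. Pi \textbf{12} (2024).

\bibitem[KK24b]{KKoperadic} M.~Krannich and A.~Kupers, \emph{Infinity-operadic foundations for embedding calculus}, arXiv:2409.10991.

\bibitem[KK25]{KK} M.~Krannich and A.~Kupers, \emph{Pontryagin--Weiss classes and a rational decomposition of spaces of homeomorphisms}, arXiv:2504.20265.

\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Pet14]{Petersen} D.~Petersen, \emph{Minimal models, GT-action and formality of the little disk operad}, Selecta Math. \textbf{20} (2014).

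\bibitem[RW24]{RW} O.~Randal-Williams, \emph{The family signature theorem}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{154} (2024).

\bibitem[Tam03]{Tamarkin} D.~E. Tamarkin, \emph{Formality of chain operad of little discs}, Lett. Math. Phys. \textbf{66} (2003).

\bibitem[Wei15]{WeissConf} M.~S. Weiss, \emph{Configuration categories and homotopy automorphisms}, preprint, 2015.

\bibitem[Wei21]{Weiss} M.~S. Weiss, \emph{Rational Pontryagin classes of Euclidean fiber bundles}, Geom. Topol. \textbf{25} (2021).

\end{thebibliography}
\end{document}
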